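\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MSM}{\mathsf{MSM}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\LOGCFL}{\textsf{LOGCFL}}
\newcommand{\PT}{\textsf{P}}

\title{Maximal subteams in unary inclusion logic: a tetrachotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A union closed formula selects from every team a largest subteam that satisfies it. We classify the complexity of membership in this subteam for all quantifier-free formulas with unary inclusion atoms. The problem is first-order definable, \NL-complete, \LOGCFL-complete or \PT-complete, and the case can be computed from the formula. All four cases occur. This extends the trichotomy of Hannula and Hella for conjunctions of unary atoms, and shows that their list of three cases must be enlarged by one.
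\end{abstract}

\section{Introduction}

In this paper, we determine how hard it is to evaluate a fixed formula built from classical formulas and unary inclusion atoms by conjunction and disjunction. Such formulas are interpreted in {\em team semantics} \cite{Hodges,Vaananen}, that is, on sets of assignments. A team satisfies the {\em inclusion atom} $x\subseteq y$ of Galliani \cite{Galliani} if each value that it gives to $x$ is also a value that it gives to $y$. The characteristic feature of the resulting logic is {\em union closure}. It implies that every team has a largest subteam satisfying a given formula. For database tables and inclusion dependencies, this {\em maximal subteam} is the unique repair obtained by deleting rows \cite{CM}.

The expressive power of union closed team logics is well understood. Yang \cite{Yang} showed that propositional inclusion logic defines every union closed team property containing the empty team, and axiomatized the logic. Galliani and Hella \cite{GH} showed that first-order inclusion logic is equivalent to positive greatest fixed point logic, so that it captures \PT\ on ordered structures. Much less is known about the cost of individual formulas. Model checking for propositional inclusion logic is \PT-complete when the formula is part of the input \cite{HKMV}. To see which formulas are responsible, one fixes the formula and lets its variables range over an arbitrary finite domain. In propositional terms, one fixes the shape of the formula and lets the blocks $\mathsf p,\mathsf q$ in its atoms $\mathsf p\subseteq\mathsf q$ grow.

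This classification problem was taken up by Hannula and Hella \cite{HH}. They introduced the {\em maximal subteam membership} problem $\MSM(\phi)$, and proved that it is trivial, \NL-complete or \PT-complete whenever $\phi$ is a conjunction of unary inclusion atoms. Their criterion is read off from the graph formed by the atoms. With disjunctions and classical formulas, one part of a formula can make another part redundant in ways that the syntax does not display.

We solve the problem for all quantifier-free formulas with unary atoms (Theorem~\ref{main}). There are four cases: $\MSM(\phi)$ is first-order definable or is complete for \NL, \LOGCFL\ or \PT. Here \LOGCFL\ is the class of problems that reduce in logarithmic space to a context-free language. Its appearance is an effect of greatest fixed points. A formula can evaluate a monotone circuit while also accepting whenever a traversal of the circuit runs into a cycle. Circuits with large proof trees are then accepted for the second reason, and only small proof trees need to be searched for.

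The proof applies to all guarded monadic Datalog programs under greatest fixed point semantics. Its main step is to cut witnesses off at a depth $M$ and to minimize them in the homomorphism order {\em after} cutting. A defect in the core of such a minimal witness is detected within $O(M)$ rounds of the fixed point iteration. If the core is of superpolynomial size, two of its branches must then have the same detection times. These branches can share their inputs, which gives \PT-hardness.

Several ingredients come from earlier work. The fixed point description of maximal subteams is due to Gr\"adel \cite{Gradel}; see also the safety game in \cite{HH}. Lutz and Sabellek \cite{LS} classified ontology-mediated queries in the description logic $\mathcal{EL}$ by the shapes of minimal witnesses, obtaining three cases. Our structure of defects is modelled on the duals of relational trees of Ne\v set\v ril and Tardif \cite{NT}. The use of small derivation trees for parallel evaluation goes back to Ruzzo \cite{Ruzzo} and to Ullman and Van Gelder \cite{UVG}.

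Section 2 fixes the setting and states the theorem. Section 3 translates formulas into programs and studies their minimal witnesses. Section 4 proves the classification, and Section 5 gives a \LOGCFL-complete formula. Section 6 lists the problems that remain open.

\section{Preliminaries}

Fix a finite vocabulary of relation symbols of positive arity. A {\em classical formula} $\alpha$ is a quantifier-free first-order formula in this vocabulary, with equality. By a {\em formula} we mean one generated by the grammar
\[\phi::=\alpha\mid x\subseteq y\mid(\phi\wedge\phi)\mid(\phi\vee\phi),\]
where $x$ and $y$ are variables. Let $\A$ be a finite structure with universe $A$. A {\em team} $X$ is a set of assignments, called {\em rows}, from the variables of the formula under consideration into $A$. Satisfaction in $\A$ is given by the usual lax semantics:
\begin{itemize}
\item $X\models\alpha$ iff every $s\in X$ satisfies $\alpha$.
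\item $X\models x\subseteq y$ iff for every $s\in X$ there is $s'\in X$ with $s(x)=s'(y)$.
\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$.
\item $X\models\phi\vee\psi$ iff $X=Y\cup Y'$ for some $Y\models\phi$ and $Y'\models\psi$.
\end{itemize}
Every formula holds in the empty team and is preserved under unions. Hence $X$ has a largest subteam $\max(X,\phi)$ satisfying $\phi$.

\begin{definition}[\cite{HH}]
$\MSM(\phi)$ is the problem of deciding, given $\A$, $X$ and $s\in X$, whether $s\in\max(X,\phi)$. It is {\em first-order definable} if a single first-order formula defines $\max(X,\phi)$ in all structures $(\A,X)$, where $X$ is viewed as a relation.
\end{definition}

All reductions in this paper are logarithmic space many-one reductions.

\begin{theorem}[Tetrachotomy]\label{main}
For every formula $\phi$, the problem $\MSM(\phi)$ is
\begin{enumerate}[(i)]
\item first-order definable, or
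\item \NL-complete, or
\item \LOGCFL-complete, or
\item \PT-complete.
\end{enumerate}
A case that holds can be computed from $\phi$, and each case holds for some formula.
\end{theorem}

The cases are mutually exclusive if the inclusions $\NL\subseteq\LOGCFL\subseteq\PT$ are strict. For upper bounds we use the following characterization.

\begin{fact}[\cite{Ruzzo}]\label{ruzzo}
A problem is in \LOGCFL\ iff it is accepted by an alternating logarithmic space machine that has an accepting computation tree of polynomial size on every accepted input.
\end{fact}

For lower bounds we use {\em path systems}. A path system of arity $k$ consists of a finite set $V$, a relation $R\subseteq V^{1+k}$, a set of {\em sources} and a {\em target}. The {\em provable} elements form the least set that contains the sources, and contains $v_0$ whenever it contains $v_1,\dots,v_k$ for some $(v_0,\dots,v_k)\in R$. The system is {\em levelled} if its elements have levels in $\mathbb N$ such that, in each tuple of $R$, the levels of $v_1,\dots,v_k$ exceed that of $v_0$ by one. A system of arity $2$ is {\em tree-shaped} if its elements have addresses $a(v)\in\{1,2\}^*$ such that $a(v_1)=a(v_0)1$ and $a(v_2)=a(v_0)2$ in each tuple of $R$.

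\begin{fact}\label{paths}
Provability of the target is \NL-hard for levelled systems of arity $1$, \LOGCFL-hard for tree-shaped systems, and \PT-hard for levelled systems of arity $2$.
\end{fact}
\begin{proof}
Provability in arity $1$ is directed reachability, and in arity $2$ it is \PT-hard by \cite{Cook}. A system is made levelled by taking a copy of $V$ for each level $0,\dots,|V|$.

By \cite{Venk}, every problem in \LOGCFL\ has uniform circuits of polynomial size and depth $d=O(\log n)$, with binary conjunctions, unbounded disjunctions, and negations at the inputs only. Take a tuple $(v_0,v_1,v_2)$ for each conjunction gate $v_0$ with inputs $v_1,v_2$, and a tuple $(v_0,v_1,v_1)$ for each input $v_1$ of a disjunction gate $v_0$. The true input literals are the sources. Now take a copy of each gate for each address of length at most $d$.
\end{proof}

\section{Normal form and critical trees}

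In this section, we first replace a formula by a set of local rules. We then single out the minimal witnesses for these rules and prove that they are sensitive to defects.

\subsection{Programs}

\begin{definition}
A {\em program} consists of a finite relational signature, a finite set $Q$ of {\em states}, a state $q_0\in Q$, and finitely many rules
\[q(x_i)\leftarrow E(x_0,\dots,x_r),\ q_1(x_{i_1}),\dots,q_n(x_{i_n}).\]
Here $E$ belongs to the signature, $x_0,\dots,x_r$ are distinct, $q,q_1,\dots,q_n\in Q$ and $n\geq0$.
\end{definition}

A {\em network} $H$ is a finite structure in the signature. We call its elements {\em nodes} and its facts $E(v_0,\dots,v_r)$ {\em edges}. A {\em position} is a pair $(v,q)$ of a node and a state. The edge $E(v_0,\dots,v_r)$ {\em supports} $(v,q)$ {\em from} a set $U$ of positions if, for some rule as above, $v=v_i$ and $(v_{i_j},q_j)\in U$ for all $j$. Put
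\[Z_0(H)=\{\text{all positions}\},\qquad Z_{i+1}(H)=\{p\mid\text{some edge supports $p$ from }Z_i(H)\}.\]
These sets decrease, and they reach their limit $Z(H)$ after at most $|Q|\cdot|H|$ steps, where $|H|$ is the number of nodes. The positions in $Z(H)$ are {\em alive}. They form the largest {\em self-supporting} set, that is, the largest set $U$ all of whose members are supported from $U$.

A {\em rooted} network has a distinguished node $o$. The position $(o,q_0)$ is its {\em goal}, and the network is {\em accepted} if the goal is alive. Homomorphisms of rooted networks are required to preserve the root, and we write $H\to H'$ if there is one. A homomorphism sends $Z_i(H)$ into $Z_i(H')$ for all $i$.

\begin{proposition}[Normal form]\label{nf}
From a formula $\phi$ one can compute a program with the following properties.
\begin{enumerate}[(i)]
\item $\MSM(\phi)$ reduces to acceptance. If there are finitely many rooted networks such that $H$ is accepted iff one of them maps to $H$, then $\MSM(\phi)$ is first-order definable.
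\item The following problem reduces to $\MSM(\phi)$: given a rooted network $H$ and an edge $e$ that supports the goal from some set, decide whether $e$ supports it from $Z(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each complete quantifier-free type $E$ of a row with $r$ distinct values, take a relation symbol $E$ with places $0,\dots,r$. Place $0$ stands for the row, and the other places stand for its values. The {\em sort} of a place $i\geq1$ is the quantifier-free type of the corresponding value. Place $0$ has a sort of its own.

A {\em selection} for $E$ is a set $\Sigma$ of vertices of the syntax tree of $\phi$ with the following properties. It contains the root and is closed under parents. It contains both children of each of its conjunctions and at least one child of each of its disjunctions. Its classical leaves are true in $E$. Note that a nonempty union of selections is a selection. By the semantic clauses, $Y\models\phi$ iff the rows of $Y$ can be given selections so that each occurrence of an inclusion atom is satisfied by the team of rows that select it.

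The states are $q_0$ and the pairs $(\iota,c)$, where $\iota$ is an occurrence of an inclusion atom and $c$ is a sort. For a variable $y$ whose value has place $i$ and sort $c$ in $E$, write $\iota[y]$ for $(\iota,c)(x_i)$. Each selection $\Sigma$ for $E$ gives several rules with a common body. The body consists of $E(x_0,\dots,x_r)$ and of $\iota[y]$ for all occurrences $\iota=(y\subseteq z)$ in $\Sigma$. The heads are $q_0(x_0)$ and $\iota[z]$ for the same occurrences.

(i) Given $\A$ and $X$, form the network with node set $A\sqcup X$ and one edge for each row. If $Y\subseteq X$ satisfies $\phi$, the heads given by the selections of its rows form a self-supporting set. Conversely, give each row the union of those of its selections whose bodies are alive, if there are any. The rows that receive a selection form a team satisfying $\phi$. Thus
\begin{equation}\label{row}
s\in\max(X,\phi)\iff\text{the edge of $s$ supports $(s,q_0)$ from the alive positions.}
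\end{equation}
Taking $s$ as the root gives the reduction. The existence of a homomorphism from a fixed rooted network into this network is a first-order property of $(\A,X,s)$.

(ii) First split each node of $H$ into one copy per sort, letting each edge use the copies that match its places. Each state occurs at places of one sort only, so this does not affect which bodies are alive at which edges.

Next, number the pairs (edge, place) by $1,\dots,N$, and put $g(t)=t+2Nt^2$. For $t\neq t'$, the difference $g(t)-g(t')$ determines $t-t'$, by reduction modulo $2N$, and then $t+t'$. These differences are therefore nonzero and pairwise distinct, and they remain so modulo $m=7N^3$. Replace each node $v$ by the nodes $(v,z)$ with $z\in\mathbb Z_m$. For each edge $E(v_0,\dots,v_r)$, whose places have the numbers $t_0,\dots,t_r$, take the lifts
\[E\big((v_0,z+g(t_0)),\dots,(v_r,z+g(t_r))\big)\qquad(z\in\mathbb Z_m).\]
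An edge containing $v$ in some place has a lift containing any prescribed $(v,z)$ in that place. So a position of the new network is alive iff its projection is alive. Moreover, the nodes of a lift are distinct, and two lifts share at most one node.

We can now read each lift with symbol $E$ as a row of type $E$. These types are realized together in one structure, since they overlap in single nodes only and agree on their sorts. As $q_0$ occurs in no body, it is irrelevant which nodes occupy place $0$. By (\ref{row}), it remains to ask whether the row of a lift of $e$ is in the maximal subteam.
\end{proof}

From now on we fix a program. Consider the network with one node $t$ and all {\em loops} $E(t,\dots,t)$. Every network maps to it, so a state that is not alive at $t$ is never alive. If $q_0$ is such a state, nothing is accepted and we are in case (i) of Theorem~\ref{main}. Otherwise we delete these states and the rules mentioning them, which does not change any $Z(H)$. We may thus assume that {\em the loops at a node make all states alive there}. Put $K=|Q|+1$.

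\subsection{Critical trees}

A rooted network is a {\em tree} if its incidence multigraph, which joins each edge to the node in each of its places, is a tree. Each edge then has a {\em top} node, the one nearest to the root. Its other nodes are its {\em lower} nodes, and they are {\em children} of the top. The {\em depth} of a node is the number of edges between it and the root. An edge $f$ is {\em below} an edge $e$ if $e$ lies between the root and the top of $f$.

\begin{definition}
Let $M\geq1$, and let $T$ be a tree in which the top of every edge has depth less than $M$. Obtain $T^\circ$ by adding all loops at the nodes of depth $M$. We call $T$ an {\em $M$-tree} if $T^\circ$ is accepted and each node of $T$ is the top of at most $|Q|$ edges.
\end{definition}

The last condition can always be achieved by {\em pruning}. At each node $t$, keep one supporting edge with top $t$ for each alive position at $t$ that has one. Delete the other edges with top $t$ and everything below them. The remaining alive positions are still self-supporting.

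\begin{lemma}\label{time}
Let $H$ be a rooted network.
\begin{enumerate}[(i)]
\item If the goal is in $Z_{KM}(H)$, then some $M$-tree maps to $H$.
\item If some $M$-tree maps to $H$, then the goal is in $Z_M(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $Z_i(v)=\{q\mid(v,q)\in Z_i(H)\}$. We build a tree $T$ from copies of nodes and edges of $H$, starting with a copy of the root. Let $t$ be a copy of $v$ at depth $j<M$. Since $K>|Q|$, there is an $i$ with
\[K(M-j-1)\leq i<K(M-j)\quad\text{and}\quad Z_i(v)=Z_{i+1}(v).\]
Put $W_t=Z_i(v)$, so that $W_t\supseteq Z_{K(M-j)}(v)$. For each $q\in W_t$, choose an edge and a rule supporting $(v,q)$ from $Z_i(H)$. Attach a copy of that edge, with $t$ in the place of the head and new nodes in all other places. At depth $M$ put $W_t=Q$.

The states that these rules require at $t$ belong to $W_t$. Those required at a child $u$, a copy of $w$, belong to $Z_i(w)\subseteq Z_{K(M-j-1)}(w)\subseteq W_u$. Hence the sets $W_t$ form a self-supporting set in $T^\circ$, and this set contains the goal.

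(ii) Let $T$ be an $M$-tree. By induction on $i\leq M$, every alive position of $T^\circ$ at depth at most $M-i$ belongs to $Z_i(T)$. So the goal is in $Z_M(T)$, and homomorphisms preserve this.
\end{proof}

\begin{definition}
An $M$-tree $T$ is {\em critical} if every $M$-tree $T'$ with $T'\to T$ satisfies $T\to T'$ and has at least as many edges as $T$.
\end{definition}

There are finitely many $M$-trees up to isomorphism. Hence every $M$-tree receives a homomorphism from a critical one: minimize first in the homomorphism preorder, and then in the number of edges.

For a critical tree $T$, fix a retraction $\rho\colon T\to C$ onto a smallest possible subnetwork $C$. This {\em core} $C$ is a subtree containing the root, and all its endomorphisms are automorphisms. It need not be an $M$-tree, since $\rho$ may fold a deep branch back towards the root.

\begin{lemma}\label{section}
If $h\colon C\to T$ and $\rho h$ is the identity, then $h$ is the inclusion.
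\end{lemma}
\begin{proof}
We first show that distinct edges $e,e'$ with the same top have distinct images under $\rho$. Suppose that $\rho(e)=\rho(e')$. The nodes of this edge are distinct, so the common top has the same place in $e$ and in $e'$. Identify the lower nodes of $e$ and $e'$ place by place. This gives a tree $T'$ with fewer edges, with the same depths, and with $T\to T'\to C$. Since $T^\circ\to T'^\circ$, pruning $T'$ gives an $M$-tree. It maps to $T$ and has fewer edges than $T$, which contradicts criticality.

Now $h$ fixes the root. Suppose that it fixes $t$, and let $e$ be an edge of $C$ with top $t$. Then $h(e)$ contains $t$, and $\rho h(e)=e$. The edge immediately above $t$, if there is one, belongs to $C$ and is fixed by $\rho$, so it is not $h(e)$. Thus $h(e)$ has top $t$, and $h(e)=e$ by the first paragraph. The lemma follows by induction on depth.
\end{proof}

We next put all ways of damaging the core into one network $T^-$. Its nodes are the pairs $(t,d)$, where $t$ is a node of $T$ and the {\em label} $d$ is either the symbol $*$ or an edge of $C$ with top $t$. Its edges are obtained from the edges $e$ of $T^\circ$ by labelling the nodes in their places in all possible ways, with one exception:
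\begin{center}
the top of $e$ may not have label $e$ while all lower nodes of $e$ have label $*$.
\end{center}
Intuitively, $(t,*)$ is an intact copy of $t$, and $(t,e)$ is a copy with a defect somewhere in the branch that starts with $e$. The next lemma is the key to the classification. Its time bound depends on $M$ and not on the size of $T$.

\begin{lemma}[Defects]\label{defect}
Let $T$ be a critical $M$-tree with root $o$, and let $e_0$ be an edge of $C$ with top $o$. Then $((o,e_0),q_0)\notin Z_{KM}(T^-)$.
\end{lemma}
\begin{proof}
Take $(o,e_0)$ as the root of $T^-$, and let $\pi\colon T^-\to T^\circ$ be the projection. If the claim fails, Lemma~\ref{time}(i) gives an $M$-tree $T'\to T^-$. Every edge of $T'$ contains a node of depth less than $M$, and hence so does its image in $T^\circ$. Thus no added loop is used, and $T'\to T$. By criticality, $T\to T'$.

Composing, we obtain $h\colon C\to T^-$ such that $\pi h$ maps into $T$. The map $\rho\pi h$ is an automorphism of $C$. After precomposing $h$ with its inverse, we may assume that it is the identity. By Lemma~\ref{section}, $\pi h$ is the inclusion, so $h$ merely labels the nodes of $C$.

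The root has label $e_0$. By the definition of $T^-$, some lower node of $e_0$ has a label $e_1\neq*$. Then some lower node of $e_1$ has a label $e_2\neq*$, and so on. This gives an infinite branch in the finite tree $C$.
\end{proof}

A {\em ranking} of a network is a function $\lambda$ from its positions to $\Q\cup\{\infty\}$ such that no position $p$ of finite rank is supported from $\{p'\mid\lambda(p')\geq\lambda(p)\}$. A position of finite rank is not alive, as one sees by considering an alive position of least rank. The defining condition can be checked edge by edge. Rankings can be pulled back along homomorphisms, and can be composed with automorphisms of $(\Q,<)$, which we extend by $\infty\mapsto\infty$.

For a critical $M$-tree $T$ and a position $p$ of $T^-$, let $\lambda_T(p)$ be the least $i\leq KM$ with $p\notin Z_i(T^-)$, or $\infty$ if there is no such $i$. Then $\lambda_T$ is a ranking of $T^-$, and it is finite on the positions of Lemma~\ref{defect}.

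\section{The classification}

In this section, we identify three patterns that can occur in the core of a critical tree. The presence of a pattern gives a lower bound, and its absence gives an upper bound.

\subsection{Repeats and forks}

A {\em mark} is a tuple $m=(W,S,\lambda^0,\lambda^1)$ with $S\subseteq W\subseteq Q$ and $\lambda^0,\lambda^1\in(\Q\cup\{\infty\})^Q$. The automorphisms of $(\Q,<)$ act on marks. The orbits are called {\em types}, and their number $\kappa$ is finite.

Let $C$ be the core of a critical $M$-tree $T$, and let $e$ be an edge of $C$ with top $t$. Its mark $m(e)$ is defined as follows:
\begin{itemize}
\item $W$ is the set of states $q$ such that $(t,q)$ is alive in $T^\circ$;
\item $S$ is the set of states $q$ such that $e$ supports $(t,q)$ from $Z(T^\circ)$;
\item $\lambda^0(q)=\lambda_T((t,e),q)$ and $\lambda^1(q)=\lambda_T((t,*),q)$.
\end{itemize}
The number of different marks in $C$ is at most
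\[\Lambda(M)=4^{|Q|}(KM+1)^{2|Q|}.\]
Consider the least preorder on types in which the type of $f$ is at most that of $e$ whenever $f$ is below $e$ in $C$. Two edges of $C$ are {\em akin} if their types are equivalent in this preorder. Along a branch of $C$, the equivalence class changes fewer than $\kappa$ times and never returns to an earlier value.

\begin{definition}
A {\em repeat} in $C$ is a pair of akin edges $e,f$ with $f$ below $e$. A {\em fork} is a triple of akin edges $e,f_1,f_2$ with $f_1,f_2$ below $e$, such that the tops of $f_1$ and $f_2$ do not lie on a common branch. The fork is {\em balanced} if $m(f_1)=m(f_2)$. The program {\em has} one of these patterns if the pattern occurs in the core of a critical $M$-tree for some $M$.
\end{definition}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
\begin{enumerate}[(i)]
\item If the program has no repeat, there are finitely many rooted networks such that $H$ is accepted iff one of them maps to $H$.
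\item If it has no fork, acceptance is in \NL.
\item If it has no balanced fork, acceptance is in \LOGCFL.
\end{enumerate}
\end{proposition}
\begin{proof}
If $H$ is accepted, then for every $M$ there is a core $C$ of a critical $M$-tree $T$ with $C\to H$, by Lemma~\ref{time}(i). Since $T\to C$, the goal is in $Z_M(C)$ by Lemma~\ref{time}(ii).

(i) Without repeats, each branch of a core has at most $\kappa$ edges. The branching is bounded, so all cores have at most $n_0$ nodes, for some $n_0$ independent of $M$. For $M=|Q|n_0$ we have $Z_M(C)=Z(C)$, so the cores themselves are accepted. They are the required networks.

For the other two items, put $M=|Q|\cdot|H|$. A {\em certificate} consists of a tree $D$ in which each node is the top of at most $|Q|$ edges, a homomorphism $D\to H$, and a function $\mu$ from the positions of $D$ to $\{0,\dots,M\}$. We require that the goal has value $M$, and that each $p$ with $\mu(p)>0$ is supported from $\{p'\mid\mu(p')\geq\mu(p)-1\}$. By induction on $i$, $\mu(p)\geq i$ implies $p\in Z_i(D)$. So a certificate shows that the goal is in $Z_M(H)=Z(H)$. Conversely, if $H$ is accepted, a core $C$ as above is a certificate with $\mu(p)=\max\{i\leq M\mid p\in Z_i(C)\}$.

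An alternating machine can search for a certificate from the root downwards. A {\em task} describes one node of $D$. It records the image of the node in $H$, the values of $\mu$ there, and the set of states whose requirement is not met by the edge immediately above. To process a task, the machine guesses the edges with that node as top, their images in $H$, and the values of $\mu$ at their lower nodes. It checks the outstanding requirements and branches universally into the tasks of the children. A task takes logarithmic space and has a bounded number of subtasks. An accepting computation tree has size polynomial in $|H|$ and $|D|$.

(ii) Let $t$ be a node of a core, other than the root, and let $e$ be the edge immediately above $t$. Call a child of $t$ {\em heavy} if it is the top of an edge akin to $e$. Two heavy children would give a fork, so there is at most one.

Process the tasks depth first, leaving the heavy child until last. A task is pending only if it is a child of the current node, a child of the root, or a sibling of a node that is not heavy and lies on the current branch. If the branch passes from $t$ to a child that is not heavy and then continues, the equivalence class changes within the two edges following $e$. So there are $O(\kappa)$ such nodes on the branch, and the number of pending tasks is bounded by a constant. A nondeterministic machine can guess the order of the tasks and reject if this bound is exceeded. It uses logarithmic space.

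(iii) By Fact~\ref{ruzzo}, it suffices to bound the size of the cores by a polynomial in $M$. Let $e$ be an edge whose top is the root, or which is not akin to the edge immediately above it. The {\em region} of $e$ consists of $e$ and the edges below $e$ that are akin to it. The regions partition the edges of the core.

Two edges of a region whose tops are distinct and have equal depth have distinct marks, since otherwise they form a balanced fork with $e$. So a region has at most $|Q|\Lambda(M)$ edges at each depth, and at most $M|Q|\Lambda(M)$ edges in all. A bounded number of regions start at the root or immediately below any given edge, and a branch meets at most $\kappa$ regions. Hence the core has $O((M\Lambda(M))^\kappa)$ edges.
\end{proof}

\subsection{Lower bounds}

We now cut critical trees into pieces that serve as gates. A terminal with mark $(W,S,\lambda^0,\lambda^1)$ will carry the ranks $\lambda^0$ when it is false, and the ranks $\lambda^1$ when it is true.

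\begin{definition}\label{gadget}
Let $k\in\{0,1,2\}$, and let $m_i=(W_i,S_i,\lambda_i^0,\lambda_i^1)$ be marks for $i\leq k$. A {\em gadget} $m_0\Rightarrow(m_1,\dots,m_k)$ is a network with distinct {\em terminal} nodes $t_0,\dots,t_k$ that satisfies two conditions.
\begin{enumerate}
\item[(G1)] There is a set $U$ of positions whose set of states at each $t_i$ is $W_i$. Every member of $U$ is supported from $U$, except possibly the positions $(t_0,q)$ with $q\notin S_0$ and the positions $(t_i,q)$ with $i\geq1$ and $q\in S_i$.
\item[(G2)] For every $(b_0,\dots,b_k)\in\{0,1\}^{k+1}$ other than $(0,1,\dots,1)$, there is a ranking that equals $\lambda_i^{b_i}$ at $t_i$ for all $i$.
\end{enumerate}
A {\em cap} for $m=(W,S,\lambda^0,\lambda^1)$ is a rooted network with a terminal $t$, different from the root, that satisfies two conditions.
\begin{enumerate}
\item[(C1)] There is a set $U$ of positions that contains the goal and whose set of states at $t$ is $W$. Every member of $U$ is supported from $U$, except possibly the positions $(t,q)$ with $q\in S$.
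\item[(C2)] There is a ranking that equals $\lambda^0$ at $t$ and is finite on the goal.
\end{enumerate}
We also require gadgets and caps to have treewidth at most the largest arity in the signature.
\end{definition}

The bound on treewidth is needed only for decidability. It holds for trees with added loops, and it is preserved when two networks are glued at one node.

A gadget or cap remains one when an automorphism of $(\Q,<)$ is applied to all its marks. Gadgets can also be composed. If the terminal $t_0$ of one gadget is glued to a terminal $t_i$, with $i\geq1$, of another, and the two terminals have the same mark, then the result is a gadget on the remaining terminals. We use this when at least one of the two has $k=1$. For (G1), take the union of the two sets. For (G2), give the glued node the conjunction of the bits at the input terminals of the lower gadget.

\begin{definition}
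A {\em kit} consists of a mark $m$, a cap for $m$, a gadget $m\Rightarrow()$, and a {\em main gadget}. The kit is of {\em kind} 1, 2 or 3 if the main gadget has the form
\[m\Rightarrow(\gamma m),\qquad m\Rightarrow(\gamma_1m,\gamma_2m)\qquad\text{or}\qquad m\Rightarrow(\gamma m,\gamma m),\]
respectively, for automorphisms $\gamma,\gamma_1,\gamma_2$ of $(\Q,<)$.
\end{definition}

\begin{lemma}\label{kits}
A program that has a repeat, a fork or a balanced fork has a kit of kind 1, 2 or 3, respectively.
\end{lemma}

We defer the proof of this lemma to the end of the subsection, and first show how kits are used.

\begin{proposition}\label{lower}
Suppose that the program has a kit of kind 1, 2 or 3. Then acceptance is hard for \NL, \LOGCFL\ or \PT, respectively, and so is the problem in Proposition~\ref{nf}(ii).
\end{proposition}
\begin{proof}
Let $m=(W,S,\lambda^0,\lambda^1)$ be the mark of the kit. We reduce from the corresponding problem of Fact~\ref{paths}. Given a path system, build a network $H$ by attaching the following to its set $V$ of elements:
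\begin{itemize}
\item a copy of the main gadget with terminals $v_0,\dots,v_k$, for each $(v_0,\dots,v_k)\in R$;
\item a copy of the gadget $m\Rightarrow()$ at each source;
\item a copy of the cap at the target, whose root is the root of $H$.
\end{itemize}
If $v_1=v_2$, the two terminals are identified. The kit is fixed, so $H$ is computable in logarithmic space. Let $e$ be an edge of the cap that supports the goal from the set in (C1).

Suppose that the target is provable. Take a finite proof tree, and glue the cap and separate copies of the gadgets along it. The resulting network maps to $H$. The union of the sets given by (G1) and (C1) is self-supporting. Indeed, automorphisms do not change $W$ and $S$, so at each terminal the states in $S$ are supported from below and those in $W\setminus S$ from above. Hence $e$ supports the goal from $Z(H)$.

Suppose that the target is not provable. For kinds 1 and 3, put $\delta_v=\gamma^i$ if $v$ has level $i$. For kind 2, put $\delta_v=\gamma_{a_1}\circ\dots\circ\gamma_{a_n}$ if $v$ has address $a_1\dots a_n$. For each tuple of $R$, applying $\delta_{v_0}$ shows that the main gadget is a gadget
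\[\delta_{v_0}m\Rightarrow(\delta_{v_1}m,\dots,\delta_{v_k}m).\]
Let $b(v)=1$ if $v$ is provable and $b(v)=0$ otherwise, and give $v$ the ranks $\delta_v\circ\lambda^{b(v)}$. No tuple of $R$ has the bits $(0,1,\dots,1)$, the sources have bit $1$, and the target has bit $0$. By (G2) and (C2), these ranks extend to each attached copy. Rankings are checked edge by edge, so we obtain a ranking of $H$ that is finite on the goal. Hence the goal is not alive, and no edge supports it from $Z(H)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kits}]
Let the pattern occur in the core $C$ of a critical tree $T$. For an edge $e$ of $C$, let $B_e$ be the set of edges of $T^\circ$ consisting of $e$, the edges below it, and the loops at the lower nodes of these edges.

Let $k\leq2$, and let $f_1,\dots,f_k$ be edges of $C$ below $e$, no two of whose tops lie on a common branch. Let $t_0,\dots,t_k$ be the tops of $e,f_1,\dots,f_k$. We claim that the network $\Gamma$ formed by $B_e\setminus(B_{f_1}\cup\dots\cup B_{f_k})$ is a gadget
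\begin{equation}\label{cut}
m(e)\Rightarrow(m(f_1),\dots,m(f_k)).
\end{equation}

For (G1), restrict $Z(T^\circ)$ to the nodes of $\Gamma$. At a node that is not a terminal, $\Gamma$ contains all incident edges of $T^\circ$. At $t_0$ it contains $e$, and at $t_i$ with $i\geq1$ it contains all incident edges other than $f_i$. So (G1) follows from the definition of the marks.

For (G2), we label the nodes of $\Gamma$ as follows.
\begin{itemize}
\item For each $i\geq1$ with $b_i=0$, give $t_i$ the label $f_i$.
\item If $b_0=0$, choose $i\geq1$ with $b_i=0$. On the path from $t_0$ to $t_i$, label each node other than $t_i$ with the next edge of the path.
\item Give all other nodes the label $*$.
\end{itemize}
The path lies in $C$ and meets no further terminal. An edge of $\Gamma$ that labels its own top lies on the path, and so has a lower node whose label is not $*$. The labelling is therefore a homomorphism $\Gamma\to T^-$. The pullback of $\lambda_T$ has the required values. This proves (\ref{cut}).

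In the same way, suppose that $f$ is an edge of $C$ whose top $t$ is not the root. Then the edges of $T^\circ$ outside $B_f$ form a cap for $m(f)$. For (C2), give $t$ the label $f$, label the path from the root to $t$ as above, and apply Lemma~\ref{defect}.

By (\ref{cut}) with $k=1$ and composition, any two akin edges $g,g'$ have the following property: either they have the same type, or there is a gadget $m(g)\Rightarrow(\gamma m(g'))$ for some $\gamma$. Indeed, the two types are joined by a chain of pairs that generate the preorder. Automorphisms make the marks of consecutive gadgets in this chain agree.

Now let $e,f_1,f_2$ be a fork, and put $m=m(f_1)$. We have a cap for $m$ and a gadget $m\Rightarrow()$. Start with the gadget (\ref{cut}) of the fork. Up to automorphisms, compose it above with a gadget from $m$ to $m(e)$, and at its second input with a gadget from $m(f_2)$ to $m$. Omit either step if the types already agree. We obtain a gadget $m\Rightarrow(\gamma_1m,\gamma_2m)$. If the fork is balanced, the second step is omitted and the two input marks stay equal. A repeat is treated in the same way, with $k=1$.
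\end{proof}

\subsection{Deciding the case}

\begin{lemma}\label{decide}
It is decidable whether a program has a kit of a given kind.
\end{lemma}
\begin{proof}
Up to a simultaneous automorphism of $(\Q,<)$, there are finitely many choices for the marks of the main gadget, and they can be listed. Finite satisfiability of monadic second-order sentences over structures of bounded treewidth is decidable \cite{Courcelle}. It thus suffices to express the conditions of Definition~\ref{gadget}, for fixed marks, by such sentences. Sets of positions are coded by $Q$-tuples of sets of nodes, so this is immediate for (G1) and (C1).

For (G2) and (C2), let $a_1<\dots<a_n$ be the finite ranks prescribed at the terminals. Partition the positions into layers, some possibly empty, indexed by
\[(-\infty,a_1),\ \{a_1\},\ (a_1,a_2),\ \dots,\ \{a_n\},\ (a_n,\infty),\ \{\infty\}.\]
Such a partition is induced by a ranking iff the following hold.
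\begin{itemize}
\item No position in a layer $\{a_j\}$ is supported from the union of that layer and the higher layers.
\item No layer indexed by an open interval has a nonempty subset $U$ all of whose members are supported from the union of $U$ and the higher layers.
\end{itemize}
The first condition is clearly necessary. For the second, consider a member of $U$ of least rank. Conversely, let $U_0$ be an interval layer, and let $U_{i+1}$ consist of the members of $U_i$ supported from $U_i$ and the higher layers. These sets decrease to $\emptyset$. Giving the sets $U_i\setminus U_{i+1}$ increasing ranks within the interval yields a ranking. Both conditions are monadic second-order, and so are the requirements on the layers of the terminal positions and of the goal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Compute the program of Proposition~\ref{nf}, and use Lemma~\ref{decide} to find the largest kind of kit that it has, if any. Acceptance is always in \PT. By Lemma~\ref{kits} and Propositions~\ref{upper} and~\ref{lower}, we have the following cases.
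\begin{itemize}
\item If the largest kind is 3, then $\MSM(\phi)$ is \PT-complete.
\item If it is 2, then there is no balanced fork, and $\MSM(\phi)$ is \LOGCFL-complete.
\item If it is 1, then there is no fork, and $\MSM(\phi)$ is \NL-complete.
\item If there is no kit, then there is no repeat, and $\MSM(\phi)$ is first-order definable.
\end{itemize}
Classical formulas belong to case (i). By \cite{HH}, the formulas $x\subseteq y$ and $x\subseteq z\wedge y\subseteq z$ belong to cases (ii) and (iv). A formula in case (iii) is given in Proposition~\ref{example} below.
\end{proof}

The same proof classifies the acceptance problem of every program, whether or not it comes from a formula. The theorem also transfers to {\em model checking}, the problem of whether $X\models\psi$, for a family of formulas $\psi$.

\begin{corollary}\label{mc}
Let $v,v'$ be distinct variables not occurring in $\phi$. Then model checking for $\phi\vee v=v'$ belongs to the same one of the four cases as $\MSM(\phi)$.
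\end{corollary}
\begin{proof}
Let $X'$ be the restriction of $X$ to the variables of $\phi$. By the description via selections, $X\models\phi\vee v=v'$ iff each row with $v\neq v'$ has its restriction in $\max(X',\phi)$. This gives the upper bounds. For the lower bounds, give $v$ and $v'$ distinct values in the queried row and equal values in all other rows.
\end{proof}

\section{A \LOGCFL-complete formula}

We now exhibit the fourth case. The vocabulary has six unary predicates $P_{ij}$, for distinct $i,j\in\{1,2,3\}$. An element has {\em colour} $ij$ if it satisfies $P_{ij}$ and no other predicate, and it is {\em blank} if it satisfies none. The variables are $x,y,z$ and $u_l,w_l$ for $l=1,2,3$. We distinguish three kinds of rows, where $(i,j,k)$ ranges over the permutations of $(1,2,3)$.
\begin{description}
\item[Gate:] $z,x,y$ have the colours $ij,ik,kj$, and
\[(w_i,u_i)=(z,x),\qquad(w_k,u_k)=(x,y),\qquad(w_j,u_j)=(y,z).\]
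\item[Leaf:] $x=y=z=w_i=u_i=u_j$ has colour $ij$, and the other values are blank.
\item[Start:] $x=y=u_i$ has colour $ij$, and the other values are blank.
\end{description}
Let the classical formula $\alpha$ say that the row is of one of these kinds. Let $\beta_l$ be false exactly on the leaf rows with $j=l$ and the start rows with $i=l$. Put
\[\psi=(x\subseteq z\wedge y\subseteq z),\qquad\chi=\bigwedge_{l=1}^3(u_l\subseteq w_l\vee\beta_l),\qquad\phi=\alpha\wedge(\psi\vee\chi).\]

\begin{proposition}\label{example}
$\MSM(\phi)$ is \LOGCFL-complete.
\end{proposition}
\begin{proof}
After discarding the rows that violate $\alpha$, we have $\max(X,\phi)=\max(X,\psi)\cup\max(X,\chi)$. A gate row alone satisfies $\chi$, and a leaf row alone satisfies $\psi$. So consider a start row $s$, and put $a=s(x)$.

A {\em derivation} is a finite or infinite binary tree labelled by elements of $A$. Each inner vertex and its two children must carry the values of $z,x,y$ in a gate row, and each childless vertex must carry the value of $z$ in a leaf row. Start rows have a blank value of $z$ and cannot serve as witnesses for $\psi$. Hence $s\in\max(X,\psi)$ iff there is a derivation with root label $a$.

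For an element $c$ of colour $ij$, write $c^\downarrow=(c,i)$ and $c^\uparrow=(c,j)$. Form a directed graph on these pairs, in which
\[\text{a gate row gives arcs }\ z^\downarrow\to x^\downarrow,\ \ x^\uparrow\to y^\downarrow,\ \ y^\uparrow\to z^\uparrow,\quad\text{and a leaf row gives }\ z^\downarrow\to z^\uparrow.\]
Then $s\in\max(X,\chi)$ iff there is an infinite walk from $a^\downarrow$. To see this, read $(c,l)$ as the demand for a row with $w_l=c$ in the subteam that satisfies $u_l\subseteq w_l$. The start row makes the demand $a^\downarrow$. A gate row that meets a demand makes the next demand along its arc. A leaf row can only meet a demand $(c,i)$, and it then makes the demand $(c,j)$ because $\beta_j$ fails. This gives an infinite walk. Conversely, the rows along such a walk, together with $s$, satisfy $\chi$, since a leaf row is its own witness for $u_i\subseteq w_i$.

The left-to-right depth-first traversal of a derivation is a walk in this graph. If the derivation has more than $2|A|$ vertices, the walk repeats a vertex of the graph, and so there is an infinite walk from $a^\downarrow$. Therefore $s\in\max(X,\phi)$ iff $a$ has a derivation with at most $2|A|$ vertices or a cycle is reachable from $a^\downarrow$. By Fact~\ref{ruzzo}, the problem is in \LOGCFL.

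For hardness, take a tree-shaped path system. Give the empty address the colour $12$, and give the two extensions of an address of colour $ij$ the colours $ik$ and $kj$. Colour each element by its address, and add a blank element. Take a gate row for each tuple, a leaf row for each source, and a start row $s$ for the target. Every arc moves strictly forward in the depth-first traversal of the finite tree of addresses. So there is no infinite walk, and there is no infinite derivation either. Hence $s\in\max(X,\phi)$ iff the target is provable, and Fact~\ref{paths} applies.
\end{proof}

\section{Conclusion and further directions}

We have shown that maximal subteam membership has four possible complexities for quantifier-free formulas with unary inclusion atoms, and that the case is computable. The dividing lines are drawn by repeats, forks and balanced forks in minimal witnesses. In particular, no such problem is complete for deterministic logarithmic space unless $\textsf{L}=\NL$.

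Our theorem does not cover inclusion atoms of higher arity, nor the relevant disjunction of \cite{Yang}. The restriction is used in Lemma~\ref{defect}, where loops added at depth $M$ cannot be reached from the root in fewer than $M$ steps. With atoms of higher arity, a value can be carried along a whole branch, and the end of the branch is then visible from the root. We do not know whether the same four cases are exhaustive in that setting.

Two other problems are natural. The first is to classify model checking for arbitrary formulas with unary atoms, beyond those of Corollary~\ref{mc}. The second is to classify maximal subteam membership for anonymity atoms. These have the same expressive power as inclusion atoms in the propositional setting \cite{Yang}, but they compare values across rows by inequality, so arguments based on homomorphisms do not apply to them.

\end{document}
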